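# Threshold currents and stability of resistive edge states in DC-driven Josephson junction ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the resistive states that enter an anisotropic Josephson junction ladder from a DC-biased edge. Starting from the nonlinear equations of motion, we prove that for small damping $\alpha$ these states exist and are stable for every anisotropy, inductance and number of whirling cells. Their threshold currents are fixed by a static saddle-node bifurcation, with no fitted constant and with a relative error $O(\alpha^4)$ that is uniform in the size of the state. Outside a narrow range of anisotropies we obtain the $\alpha^4$ term explicitly. For small anisotropy we derive the whole hysteresis loop, in which cells are gained and lost one at a time.

## I. INTRODUCTION

Nonlinear lattices can confine large-amplitude motion to a few sites without any disorder [1]. Josephson junction (JJ) ladders display this effect especially clearly, because a junction whose phase whirls carries a DC voltage while its superconducting neighbors do not. Such rotobreathers have been observed in uniformly biased ladders [2,3].

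Partly whirling arrays are usually described by a DC circuit approximation, in which each whirling junction becomes a resistor [4,5], supplemented by an analysis of resonances with linear waves [6]. Existence proofs for breathers in dissipative networks proceed by continuation from zero coupling [7]. For purely superconducting ladders, depinning under a uniform bias has been treated as a bifurcation of static states [8], and the stability of static vortices was recently examined in Ref. [9].

Fistul and Page [10] found in simulations that a ladder biased at one edge turns resistive cell by cell. Assuming that a resistive part and a superconducting part coexist, they obtained the voltages of the $n$-cell *edge state* from Kirchhoff's laws. They attributed the jumps to an instability of the superconducting part at a depinning current $I_{dp}$, which they assumed to be independent of $n$ and fitted to their data. We know of no later derivation of these assumptions, of $I_{dp}$, or of the errors involved.

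Here we derive all of these in the underdamped limit, with no restriction to weak coupling. We also find the leading correction to the threshold formula of Ref. [10]. It shows that the assumption of an $n$-independent depinning current holds through third order in the damping and fails at fourth order. A separate argument for small anisotropy gives the full sequence of jumps for both sweep directions.

## II. EDGE STATES AND THRESHOLD CURRENTS

We use the model of Ref. [10] for a semi-infinite ladder. The vertical phases are $\varphi_i$, and the upper and lower horizontal phases are $\psi_i$ and $-\psi_i$, with $i\ge1$. In terms of the mesh currents $J_i$,

$$
\hat L(\varphi_i)=J_{i-1}-J_i,\qquad \eta\hat L(\psi_i)=J_i,\qquad \beta J_i=\varphi_i-\varphi_{i+1}-2\psi_i, \tag{1}
$$

where $\hat L(\varphi)=\ddot\varphi+\alpha\dot\varphi+\sin\varphi$ and $J_0=\gamma$ is the bias. The parameter $\eta$ is the ratio of horizontal to vertical critical currents, and $\beta\equiv\beta_L$ is the normalized cell inductance.

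We collect all phases into a square-summable vector $x$. Norms and gradients refer to $\langle x,x'\rangle=\sum_k m_kx_kx_k'$, with $m_k=1$ for vertical and $m_k=2\eta$ for horizontal junctions.

Let $R$ denote the junctions $\varphi_i,\psi_i$ with $i\le n$, and let the *tail* $S$ denote the rest. An $n$-cell edge state is a solution with bounded velocities and mesh currents in which the phases in $R$ advance at positive mean rates and those in $S$ stay bounded. The voltage $V_k$ is any limit point of $x_k(t)/t$. A *slow sweep* changes $\gamma$ in sufficiently small steps separated by sufficiently long waits.

Define $\lambda>1$ by $\lambda+\lambda^{-1}=2+2/\eta$, and put

$$
c_n=\frac{\cosh[(n+\frac12)\ln\lambda]}{\cosh(\frac12\ln\lambda)},\qquad I=\frac{\gamma}{c_n}. \tag{2}
$$

Then $c_{-1}=c_0=1$ and $c_{n+1}+c_{n-1}=(2+2/\eta)c_n$. For $n\ge1$ the ratio $c_n/c_{n-1}$ increases from $1+2/\eta$ toward $\lambda$. In the circuit approximation of Ref. [10], the tail receives the current $I$ and the voltages are

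$$
\omega^v_i=\frac{I(c_{n-i+1}-c_{n-i})}{\alpha},\qquad \omega^h_i=\frac{Ic_{n-i}}{\alpha\eta}\qquad(i\le n), \tag{3}
$$

with $\omega=0$ on $S$.

The static states of a ladder fed by a current $I$ are the critical points of

$$
U_I(x)=\sum_k m_k(1-\cos x_k)+\frac\beta2\sum_{i\ge1}J_i^2-I\varphi_1 . \tag{4}
$$

A *pinned branch* is a continuous family $z(I)$ of such states, for $0\le I_0\le I\le I_{dp}$, whose Hessian $H$ is positive definite for $I<I_{dp}$ and which ends in a nondegenerate saddle-node. The last condition means that at $z^c=z(I_{dp})$ the Hessian has a simple zero eigenvalue, whose unit eigenvector $e$ satisfies

$$
e^v_1>0,\qquad \Lambda\equiv\tfrac12\sum_k m_ke_k^3\sin z^c_k>0. \tag{5}
$$

A pinned branch may contain vortices. Our results are as follows.

**(A)** *For all $\eta,\beta>0$, the vortex-free (Meissner) states that start from $z(0)=0$ form a pinned branch.*

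**(B)** *Fix $\eta$, $\beta$ and a pinned branch. There are constants $\alpha_0,r,C>0$, independent of $n$, such that the following holds for $\alpha<\alpha_0$ and all $n\ge1$. If*

$$
\max(I_0,C\sqrt\alpha)\le I\le I_{dp}-C\alpha^4, \tag{6}
$$

*there is a nonempty, open, forward-invariant set of $n$-cell edge states with tail close to $z(I)$. They obey*

$$
|V_k/\omega_k-1|\le C\alpha^4/I^5\qquad(k\in R). \tag{7}
$$

*A slow sweep follows these sets throughout the range (6). If the sweep is continued upward, the tail is expelled from the ball of radius $r$ about $z^c$ no later than at $I=I_{dp}+C\alpha^4$.*

By stability we mean the existence of this invariant set. The bias at which the tail is expelled is therefore $\gamma^{thr}_{n+1}=c_n[I_{dp}+O(\alpha^4)]$, with $I_{dp}$ defined by the static problem alone.

**(C)** *If moreover $\eta\notin[3/2,2]$, then, uniformly in $n$,*

$$
\gamma^{thr}_{n+1}=c_n\left[I_{dp}-\frac{B_n}{I_{dp}^3}\,\alpha^4+o(\alpha^4)\right], \tag{8}
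$$

$$
B_n=\frac1{2c_n}\sum_{i=1}^n\left[\frac{\eta^4(c_i-c_{i-1})}{c_{n-i}^3}-\frac{c_{i-1}}{(c_{n-i+1}-c_{n-i})^3}\right]\ge\frac{15\eta^3}{16\lambda}. \tag{9}
$$

The first term of Eq. (8) is the formula of Ref. [10]. The static threshold ($n=0$) has no correction, whereas all later thresholds are lowered, so the exponent 4 is optimal. For example, $B_1=15\eta^4/[16(\eta+2)]$.

**(D)** *For all $\alpha,\beta,\eta>0$, no $n$-cell edge state exists when $\gamma>(1+5\eta/2)c_n$, whatever the state of its tail.*

To evaluate $I_{dp}$, we write the static equations for $|\psi_i|<\pi/2$ as

$$
J_{i-1}=J_i+\sin\varphi_i,\qquad \varphi_{i-1}=\varphi_i+\beta J_{i-1}+2\arcsin(J_{i-1}/\eta). \tag{10}
$$

Deep in the ladder $J_i\simeq\varphi_i/(\mu-1)$, where $\mu>1$ and $\mu+\mu^{-1}=2+\beta+2/\eta$. Iterating toward the edge gives $J_0$ as a function of one small starting phase, and $I_{dp}$ is a local maximum of this function. Only a few steps are needed, so Table I can be checked by hand.

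**TABLE I.** Depinning currents from Eq. (10) for $\beta=0.5$, and the first thresholds reported in Ref. [10] for $\alpha=0.1$.

| $\eta$ | Branch | Phases, from the starting value to $\varphi_1$ | $I_{dp}$ | Ref. [10] |
|---|---|---|---|---|
| 0.5 | Meissner | 0.0409, 0.2597, 1.726 | 1.293 | 1.295 |
| 1 | Meissner | 0.02336, 0.0996, 0.4254, 1.844 | 1.506 | 1.510 |
| 2 | One vortex | 0.06365, 0.2028, 0.6450, 2.021, 5.148, 6.515, 8.261 | 2.037 | 2.040 |

Each reported value is the first multiple of the simulation's bias step, 0.005, above $I_{dp}$. For $\eta=2$ the products $c_nI_{dp}$ are 2.037, 4.074, 10.18 and 26.48, within 0.2% of the reported thresholds 2.040, 4.075, 10.20 and 26.52.

In the last row we selected a one-vortex branch because Ref. [10] observed a single vortex at this anisotropy. That branch is not covered by (A). The table is rounded arithmetic and plays no part in the proofs.

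## III. THEORETICAL ANALYSIS

Below, $C$ and $\kappa$ denote large and small positive constants. They, and the constants in $O(\cdot)$, may depend on $\eta$, $\beta$ and the branch, but not on $n$, $\alpha$ or $I$.

*The Meissner branch.* Continue $z(I)$ from zero as long as $H>0$, $|\varphi_i|<\pi$ and $|\psi_i|<\pi/2$. Minimizing $\langle h,Hh\rangle$ over the horizontal components of $h$ leaves

$$
\sum_i\left[\cos\varphi_i\,(h^v_i)^2+t_i(h^v_i-h^v_{i+1})^2\right],\qquad t_i^{-1}=\beta+\frac{2}{\eta\cos\psi_i}. \tag{11}
$$

The matrix of this form is positive definite and tridiagonal, with negative off-diagonal elements. Its inverse therefore has positive entries, and $d\varphi_i/dI>0$. Hence $0<\varphi_i<\pi$. The static equations then show that $J_i$, $\psi_i$ and $\varphi_i$ are positive and decrease with $i$, and that $2\psi_i<\varphi_1$.

Since $I=\sin\varphi_1+\eta\sin\psi_1$, the continuation stops at some $I_{dp}\le1+\eta$. Along the branch $dU_I/dI=-\varphi_1\le0$, so $\sum m_k(1-\cos z_k)\le\pi I$, which bounds $\|z\|$. By monotonicity, $z(I)$ converges in norm to a static state $z^c$ with $H\ge0$.

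At $z^c$ take the trial vector $h^v_i=\varphi_i-\varphi_{i+1}$, $h^h_i=\psi_i-\psi_{i+1}$. The static equations give

$$
h^v_i-h^v_{i+1}-2h^h_i=\beta\sin\varphi_{i+1},\qquad \eta(\sin\psi_i-\sin\psi_{i+1})=\sin\varphi_{i+1}.
$$

Using these relations and the strict concavity of the sine on $[0,\pi]$, we find

$$
0\le\langle h,Hh\rangle<\sum_i\left[(\sin\varphi_i-\sin\varphi_{i+1})h^v_i+\sin\varphi_{i+1}(h^v_i-h^v_{i+1})\right]=h^v_1\sin\varphi_1 .
$$

Thus $\varphi_1<\pi$, and the continuation can only have stopped because $H$ became singular. As $\cos z_k\to1$ far from the edge, zero is an isolated eigenvalue. The Perron–Frobenius argument applied to Eq. (11) shows that it is simple, with $e^v_i>0$.

The horizontal components satisfy

$$
\eta\cos\psi_i\,e^h_i=-\sum_{l\le i}\cos\varphi_l\,e^v_l .
$$

The right side vanishes at $i=0$ and as $i\to\infty$. It first rises and then falls, because $\cos\varphi_l$ increases with $l$. Hence $e^h_i>0$, every term of $\Lambda$ is positive, and (A) follows.

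On any pinned branch, write $z=z^c+se+O(s^2)$ near the end point. Then $(I_{dp}-I)e^v_1=\Lambda s^2+O(s^3)$, and the lowest eigenvalue of $H$ is $-2\Lambda s+O(s^2)$. Consequently, on the whole branch,

$$
H\ge\nu\equiv\kappa\sqrt{I_{dp}-I}. \tag{12}
$$

*An effective potential.* Put $j_i=J_i-Ic_{n-i}$ for $1\le i\le n$, and define

$$
W(x)=\frac\beta2\sum_{i=1}^n j_i^2+U_I(x_S), \tag{13}
$$

where the tail $x_S$ is regarded as a ladder beginning at $\varphi_{n+1}$. Direct differentiation shows that Eq. (1) is exactly

$$
\ddot x+\Pi_R\sin x=f,\qquad f\equiv-\alpha(\dot x-\omega)-\nabla W(x), \tag{14}
$$

where $\Pi_R$ restricts a vector to $R$. Here $\nabla W=Kx+\Pi_S\sin x+\text{const}$. The bounded operator $K$ is defined by $\langle x,Kx\rangle=\beta\sum_{i\ge1}J_i^2$, and it couples only junctions that border a common cell.

Let $\mathcal N$ be the space of displacements of $R$ that change no mesh current, and let $P$ be the orthogonal projector onto it. The potential $W$ is invariant under $\mathcal N$, and $\omega\in\mathcal N$ by the recursion for $c_n$.

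Any change of $(j,x_S)$ can be produced by moving only the tail and the $\psi_i$ with $i\le n$, by amounts bounded by a constant times that change. Hence $(j,x_S)$ are coordinates on $\mathcal N^\perp$, with norms equivalent uniformly in $n$.

*Removal of the fast oscillations.* As in work on rotor chains [11], we expand in the inverse rotation frequency. The free pendulum rotating at mean frequency $\Omega$ is $x=\chi(\Omega t,\Omega)$, where $\chi$ is analytic in $\Omega^{-2}$ and

$$
\chi(\Theta,\Omega)=\Theta+\frac{\sin\Theta}{\Omega^2}+\frac{\sin2\Theta}{8\Omega^4}+O(\Omega^{-6}).
$$

For $k\in R$ set $x_k=\chi(\Theta_k,\Omega_k)$ and $\dot x_k=\Omega_k\partial_\Theta\chi$. Variation of constants in Eq. (14) gives

$$
\dot\Theta_k=\Omega_k+O(\Omega_k^{-3})f_k,\qquad \dot\Omega_k=\left[1+\frac{\cos\Theta_k}{\Omega_k^2}+O(\Omega_k^{-4})\right]f_k . \tag{15}
$$

Let $(X,w)$ equal $(\Theta,\Omega-\omega)$ on $R$ and $(x,\dot x)$ on $S$. The small parameter is $\epsilon=1/\omega^h_n=\alpha\eta/I$, and $\alpha\le C\epsilon$ because $I$ is bounded.

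Let $a_l$ and $b_l$ be the vectors with components $\omega_k^{-l}\sin\Theta_k$ and $\omega_k^{-l}\cos\Theta_k$ on $R$, and zero on $S$. Let $a_l'$ and $b_l'$ be the same with $2\Theta_k$ in place of $\Theta_k$. The frequencies (3) are at least $1/\epsilon$ and grow geometrically toward the edge. All these vectors therefore have norm $O(\epsilon^l)$, which is the source of the uniformity in $n$.

Suppose $\|w\|\le1$, and put $\rho=\|w\|+\|\nabla W(X)\|$. Since $x-X$ is supported on $R$, we have $\nabla W(x)=\nabla W(X)+K(x-X)$. Hence

$$
\begin{aligned}
f&=-\alpha w-\nabla W(X)-\alpha b_1-Ka_2-\tfrac14\alpha b_3'-\tfrac18Ka_4'+O(\epsilon^3\rho+\epsilon^6),\\
\dot w&=f-b_2\,(\alpha b_1+Ka_2)+O(\epsilon^2\rho+\epsilon^5),\\
\dot X&=\omega+w+O(\epsilon^3\rho+\epsilon^5),
\end{aligned}
$$

where the product of vectors is componentwise. Also $\dot a_{l+1}=b_l$ and $\dot b_{l+1}=-a_l$, up to $O(\epsilon^{l+1}\|\dot X-\omega\|)$. We now make the invertible change of variables

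$$
q=X-\alpha b_3-Ka_4,\qquad p=w+\alpha a_2-Kb_3 .
$$

It cancels the term $-\alpha b_1-Ka_2$ and yields

$$
\begin{aligned}
\dot q&=\omega+p+O(\epsilon^2\rho+\epsilon^5),\\
\dot p&=-\alpha p-\nabla W(q)+F+O(\epsilon^2\rho+\epsilon^5),
\end{aligned} \tag{16}
$$

with

$$
F=-b_2(\alpha b_1+Ka_2)-\tfrac14\alpha b_3'-\tfrac18Ka_4'+\alpha(\alpha a_2-Kb_3)-W''(q)(\alpha b_3+Ka_4). \tag{17}
$$

From here on $\rho=\|p\|+\|\nabla W(q)\|$. This differs from the earlier $\rho$ by $O(\epsilon^3)$, which leaves Eq. (16) intact.

Since $F=O(\epsilon^4)$, the ladder obeys

$$
\dot q=\omega+p+\xi_1,\qquad \dot p=-\alpha p-\nabla W(q)+\xi_2,\qquad \|\xi_{1,2}\|\le C(\epsilon^2\rho+\rho_0), \tag{18}
$$

with $\rho_0=\epsilon^4$. We keep $\rho_0\le\epsilon^4$ general because it will be reduced later.

*Stability below threshold.* Let $I<I_{dp}$. Measure $W$ from its local minimum at $j=0$, $x_S=z(I)$, and let $y\in\mathcal N^\perp$ be the displacement of $q$ from that minimum. By Eq. (12) and the boundedness of third derivatives, $W$ is convex on a ball $\|y\|\le2\kappa_0\nu$. For $\|y\|\le\kappa_0\nu$ we then have

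$$
W\ge\kappa\nu\|y\|^2,\qquad \langle y,\nabla W\rangle\ge W,\qquad \|\nabla W\|^2\le CW .
$$

We use the standard modified energy of a damped oscillator,

$$
E=\tfrac14\|p\|^2+\tfrac14\|p+\alpha y\|^2+W .
$$

Without the terms $\xi_{1,2}$, its derivative is

$$
-\alpha\|p\|^2+\tfrac\alpha2\|(1-P)p\|^2-\tfrac\alpha2\langle y,\nabla W\rangle\le-\tfrac\alpha2\left(\|p\|^2+\langle y,\nabla W\rangle\right). \tag{19}
$$

Assume $\nu\ge\theta\alpha^2$ for a fixed $\theta>0$, on which the constants may now depend. Then $\alpha^2\|y\|^2\le CW$, so $E$ is comparable to $\|p\|^2+W$. Both $\rho$ and the gradient of $E$ are $O(\sqrt E)$. Restoring $\xi_{1,2}$ gives

$$
\dot E\le-\kappa\alpha E+C\epsilon^2E+C\rho_0\sqrt E . \tag{20}
$$

Consider the set $\|y\|<\kappa_0\nu$, $E<\kappa_1\nu^3$, with $\kappa_1$ so small that its closure does not meet $\|y\|=\kappa_0\nu$. By Eq. (20) it is forward invariant provided that

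$$
\epsilon^2\le\kappa\alpha,\qquad \rho_0\le\kappa\alpha\nu^{3/2}, \tag{21}
$$

with $\kappa$ small enough. Inside it, $\limsup\sqrt E\le C\rho_0/\alpha$.

For $\rho_0=\epsilon^4$ and $\theta=1$, all these conditions follow from Eq. (6). The tail stays bounded, the junctions in $R$ whirl, and averaging $\dot q$ gives $\|V-\omega\|\le C\epsilon^4/\alpha$. This proves Eq. (7).

After a long enough wait, $E<\kappa_1\nu^3/2$. Since $E$ and $\nu$ depend continuously on $\gamma$, a small enough step leaves the solution in the invariant set for the new bias. A slow sweep thus follows these sets.

*Expulsion above threshold.* Now let $\delta=I-I_{dp}$, with $|\delta|\le r$ and $\alpha\le r^2$, so that $\epsilon=O(\alpha)$. Measure $y$ and $W$ from the point $j=0$, $x_S=z^c$.

While the tail is within $r$ of $z^c$, we have $W=\frac\beta2\sum j_i^2+O(r^2)$ and $\langle y,\nabla W\rangle=\beta\sum j_i^2+O(r^2)$. Equations (18) and (19) then give $\dot E\le-\kappa\alpha E+C\alpha r^2$. In a slow sweep arriving from below, $p$ and $j$ therefore remain $O(r)$. For small $r$, Eq. (18) stays valid until the tail leaves the ball.

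Suppose that at some fixed $\delta>0$ the tail does not leave. The time averages of the derivatives of $\frac12\|p\|^2+W$ and of $\langle p,\nabla W\rangle$ vanish, and so

$$
\alpha\,\overline{\|p\|^2}\le C\left(\alpha^2\overline{\rho^2}+\rho_0\overline\rho\right),\qquad
\overline{\|\nabla W\|^2}\le C\left(\overline{\|p\|^2}+\alpha^2\overline{\rho^2}+\rho_0\overline\rho\right).
$$

Combining these inequalities, and then averaging the equation for $\dot p$, we obtain

$$
\overline{\rho^2}\le C\rho_0^2/\alpha^2,\qquad \big\|\overline{\nabla W}\big\|\le C\rho_0 . \tag{22}
$$

Next write $q_S=z^c+se+h$ with $h\perp e$. Taylor expansion gives

$$
\langle e,\nabla U_I\rangle=-\delta e^v_1-\Lambda s^2+O(|s|\|h\|+\|h\|^2+|s|^3)\le-\delta e^v_1-\tfrac12\Lambda s^2+C\|h\|^2 .
$$

Because $H$ is invertible on $e^\perp$, we also have $\|h\|\le C(\|\nabla U_I\|+\delta+s^2)$. For small $r$ it follows that

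$$
\tfrac12\delta e^v_1\le-\langle e,\nabla U_I\rangle+C\|\nabla U_I\|^2 .
$$

In the coordinates $(j,x_S)$, the vector $\nabla U_I(q_S)$ is a uniformly bounded linear function of $\nabla W(q)$. Averaging the last inequality and using Eq. (22) therefore yields

$$
\delta\le C(\rho_0+\rho_0^2/\alpha^2)\le C\rho_0 . \tag{23}
$$

For larger $\delta$ the tail must leave. It does so within a bounded time, because the boundary terms in an average over a time $T$ are $O(1/T)$. With $\rho_0=\epsilon^4$, this completes the proof of (B).

*The fourth-order term.* The only part of Eq. (17) that is independent of the angles $\Theta$ comes from $-\alpha b_2b_1$. It equals $-\sigma$, where

$$
\sigma_k=\frac{\alpha}{2\omega_k^3}\quad(k\in R),\qquad \sigma_k=0\quad(k\in S).
$$

All other parts oscillate with phases $\Theta_k$, $2\Theta_k$ or $\Theta_k\pm\Theta_l$, where $k\ne l$ border a common cell. The difference frequencies are controlled by

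$$
\omega^v_i-\omega^v_{i+1}=2\omega^h_i,\qquad \omega^v_i-\omega^h_i\ge\omega^h_i,
$$

$$
\frac{2\eta}{\eta+2}\le\frac{\omega^v_{i+1}}{\omega^h_i}=\eta\left(1-\frac{c_{n-i-1}}{c_{n-i}}\right)<\sqrt{2\eta+1}-1\qquad(i<n).
$$

For $\eta>2$ the lower bound exceeds 1, and for $\eta<3/2$ the upper bound is less than 1. In both cases every frequency in $F+\sigma$ has magnitude at least $\kappa/\epsilon$.

Integrate each oscillating term with respect to its phase and divide by its frequency. The sum is a vector $G=O(\epsilon^5)$ with $\dot G=F+\sigma+O(\epsilon^5\rho+\epsilon^6)$. Define

$$
\omega'=\omega-P\sigma/\alpha,\qquad p'=p-G+P\sigma/\alpha,\qquad \widetilde W(q)=W(q)+\langle(1-P)\sigma,q\rangle .
$$

For $I$ near $I_{dp}$, Eq. (16) shows that these quantities satisfy Eq. (18) with $\rho_0=\epsilon^5$.

To identify $\widetilde W$, introduce the vector $g$ whose nonzero components are

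$$
g^v_i=\frac{c_{i-1}}{c_n}\quad(i\le n+1),\qquad g^h_i=\frac{c_{i-1}-c_i}{2c_n}\quad(i\le n). \tag{24}
$$

It raises $\varphi_{n+1}$ by one and changes no $j_i$. For $h\in\mathcal N$, with $g^h_0=0$, the recursion for $c_i$ gives

$$
\langle g,h\rangle=\sum_{i\le n}h^v_i\left[g^v_i+\eta(g^h_i-g^h_{i-1})\right]=0 .
$$

The term added to $W$ is thus a linear function of $j$ plus $\langle g,\sigma\rangle\varphi_{n+1}$. So $\widetilde W$ again has the form (13), with the origin of $j$ shifted and with the tail current

$$
I'=I-\langle g,\sigma\rangle=I+B_n\alpha^4/I^3 .
$$

Fix any $\zeta>0$. If $I'\le I_{dp}-\zeta\alpha^4$, then $\nu\ge\kappa\sqrt\zeta\,\alpha^2$, and Eq. (21) holds for small $\alpha$, so the state is stable. If $I'\ge I_{dp}+\zeta\alpha^4$, then Eq. (23) fails for small $\alpha$, and the tail is expelled. This proves Eq. (8).

Since $c_i-c_{i-1}\ge2c_{i-1}/\eta$, the $i$th bracket in Eq. (9) is at least $15\eta^3c_{i-1}/(8c_{n-i}^3)$. The term $i=n$ gives the stated lower bound, which completes (C).

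*Arbitrary damping.* In any $n$-cell edge state $V\in\mathcal N$, so $\langle g,V\rangle=0$. Multiply the equations of motion on $R$ by $m_kg_k$, sum, and average over time. The result is the exact relation

$$
I=\overline{J_n}+\sum_{k\in R}m_kg_k\,\overline{\sin x_k}.
$$

The equations for the tail give $\overline{J_n}=\overline{\sin\varphi_{n+1}}+\eta\,\overline{\sin\psi_{n+1}}\le1+\eta$. The identity $\sum_{i=0}^{n-1}c_i=\frac\eta2(c_n-c_{n-1})$ gives $\sum_Rm_k|g_k|\le3\eta/2$. Together these prove (D).

## IV. HYSTERESIS

The range (6) implies strong hysteresis. Under decreasing bias, an $n$-cell state with a Meissner tail survives at least down to $\gamma=C\sqrt\alpha\,c_n$. Since $c_{n+1}/c_n<\lambda$, at least $\ln(1/\alpha)/(2\ln\lambda)-C$ edge states of different sizes are stable at every bias $\gamma\ge I_{dp}$.

The analysis above does not determine where the ladder goes once its tail is expelled. With a Meissner tail, the $(n+1)$-cell state is stable at that bias, but the tail might instead admit a vortex. For small $\eta$ we can follow the transient as well. The approach is in the spirit of weak-coupling continuation [7], but it uses a bound that is valid during the jumps.

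We need the following facts about a single junction, $\hat L(\varphi)=u$, on its phase cylinder [12]. For $\alpha$ below a critical value of about 1.19, there is a retrapping current $u_r(\alpha)\in(0,1)$ with these properties:

1. For $0\le u<1$ there are one hyperbolic sink and one saddle.
2. For $u>u_r$ there is a unique whirling cycle. It is exponentially stable, and for $u>1$ it attracts all solutions.
3. For $0\le u<u_r$ all solutions tend to equilibria, and both outgoing separatrices of the saddle end in the sink.

**(E)** *Fix such an $\alpha$, any $\beta>0$, and a small $\zeta>0$. For sufficiently small $\eta$, sweep the bias slowly from rest to an arbitrarily large value and back. Then, for every $n\ge0$, the transitions occur within the windows*

$$
n\to n+1:\ \ |\gamma/c_n-1|<\zeta,\qquad\quad n+1\to n:\ \ |\gamma/c_n-u_r|<\zeta . \tag{25}
$$

*If the sweep is halted outside these windows, the ladder is in the edge state of the corresponding size. The turning point is assumed to lie outside the upward windows.*

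To prove this, let $d_i=J_i-\gamma\lambda^{-i}$, so that $d_0=0$. Between steps of the bias, Eq. (1) gives

$$
\beta(\ddot d_i+\alpha\dot d_i)+(2+2/\eta)d_i=d_{i-1}+d_{i+1}-\sin\varphi_i+\sin\varphi_{i+1}+2\sin\psi_i .
$$

The Green function of the left side is $e^{-\alpha t/2}\sin(\varpi t)/(\beta\varpi)$, with $\varpi^2=(2+2/\eta)/\beta-\alpha^2/4$. The integral of its modulus is at most $\Gamma=2/(\alpha\beta\varpi)=O(\sqrt\eta)$.

A step $\Delta\gamma$ displaces each $d_i$ by at most $|\Delta\gamma|$. If the waits exceed $2/\alpha$, the free oscillations from all steps add up to at most $4|\Delta\gamma|$. On any finite time interval, $M=\sup_{i,t}|d_i|$ therefore satisfies $M\le\Gamma(2M+4)+4|\Delta\gamma|$. It follows that, at all times,

$$
|\hat L(\varphi_i)-u_i|\le2M\le\frac{8(\Gamma+|\Delta\gamma|)}{1-2\Gamma},\qquad u_i=\gamma(\lambda-1)\lambda^{-i}. \tag{26}
$$

Each vertical junction is thus a single junction subject to a uniformly small disturbance. The quantity $\dot\varphi_i-u_i/\alpha$ obeys a damped first-order equation with bounded forcing. Hence, whenever $u_i\le3$, the motion lies in a fixed compact part of the cylinder.

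For a compact family of exponentially stable sinks or cycles, there are a small radius and a time in which the undisturbed flow shrinks the neighborhood of that radius by a factor of four. By continuous dependence, a solution with a small disturbance and small steps remains near the attractor. We apply this observation to each stage of the sweep.

On the way up, $\varphi_i$ stays near its sink while $u_i\le1-\zeta/2$. For $u_i\ge1+\zeta/2$ it whirls, since averaging Eq. (26) gives $|\alpha V^v_i-u_i|\le1+2M$.

During any long wait with $1+\zeta/2\le u_i\le3$, property 2 brings the junction close to the whirling cycle. On the way down it then follows that cycle to $u_i=u_r+\zeta/2$.

For $u_i\le u_r-\zeta/2$, property 3 brings it near an equilibrium within a bounded time. If it leaves the neighborhood of the saddle, it does so close to a separatrix and is captured by the sink. In either case its phase stays bounded.

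Because $\lambda>2/\eta$, we have

$$
u_{n+1}=\frac{\gamma}{c_n}\,\frac{(\lambda-1)(1+\lambda^{-2n-1})}{\lambda+1}=\frac{\gamma}{c_n}\,[1+O(\eta)]
$$

uniformly in $n$. This gives the windows (25), which are disjoint for small $\eta$.

Finally, the mesh currents are bounded, so $2V^h_i=V^v_i-V^v_{i+1}$. This is positive in the last whirling cell. It is also positive in the earlier cells, where $u_i-u_{i+1}=(\lambda-1)u_{i+1}>2+4M$. In the tail, $\psi_i$ is bounded because $\varphi_i$, $\varphi_{i+1}$ and $J_i$ are. This proves (E).

## V. SUMMARY

We have shown that edge states of every size exist and are stable in a sufficiently underdamped ladder, for all anisotropies and inductances. Their voltages and thresholds follow the circuit formulas up to fourth order in the damping, with a depinning current computed from the static ladder. For $\eta\notin[3/2,2]$, Eqs. (8) and (9) give the nonzero fourth-order shift of the thresholds. For small anisotropy we have derived the one-cell jumps in both directions.

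The limits $\alpha_0$ in (B) and the corresponding bound on $\eta$ in (E) have not been evaluated, so the agreement with Ref. [10] at $\alpha=0.1$ is a comparison rather than a consequence of the proofs. As in Ref. [10], we imposed top-bottom symmetry, whose breaking can destabilize some vortex states [9]. For $\eta$ of order one, the selection of the vortex configuration after a jump and the resonant structure at $I\lesssim\sqrt\alpha$ remain open.
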